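\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[textheight=9in,textwidth=6.5in,letterpaper]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\la{\lambda}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\textsc{Exact BV localization for on-shell supersymmetry}}

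\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We prove an exact fixed point formula for zero-dimensional on-shell supersymmetric theories whose BV action is quadratic in antifields. If the zero locus of the supersymmetry is non-degenerate, the partition function is a Gaussian integral with a polynomial insertion. This establishes a conjecture of Losev and Lysov for such theories, for any number of fields and with no positivity condition on the quadratic term. In dimension $(n|m)$ the expansion at an isolated zero stops after $1+\lfloor (m-n)/2\rfloor$ loops. The bound is sharp, so one-loop exactness fails in general. Beyond the quadratic case, we prove localization for every BV action which converges in antifields, and show that it can fail for formal series. For polynomial BV actions with isolated non-degenerate zeroes, the partition function equals the sum of the Borel-resummed loop expansions at these zeroes.
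\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Localization expresses a supersymmetric integral through the zeroes of the supersymmetry, with the Duistermaat-Heckman formula \cite{DH} as the model case. On a finite-dimensional supermanifold it is a theorem when the square of the odd vector field $Q$ vanishes or lies in the Lie algebra of a compact group \cite{SZ,Zak,SV}. An on-shell supersymmetry usually satisfies neither condition, since $Q^2$ is only known to be proportional to the equations of motion.

Losev and Lysov \cite{LL} treated such systems in the Batalin-Vilkovisky (BV) formalism and classified them by the degree of the BV action in antifields. For the quadratic, or bivector, type they proved that the partition function is unchanged by a deformation with a parameter $t$. They conjectured that it simplifies to a Gaussian integral, and supported this by taking $t\to\infty$ for a single supermultiplet. Lysov \cite{Lysov} took the same limit in a sigma model, where the bivector is the inverse metric, and obtained the Chern-Gauss-Bonnet theorem. Borsten, Kanakaris and Kim \cite{BKK} extended the method to field theories. Cattaneo and Jiang \cite{CJ} derived BV localization formulas for compact group actions, and Hul\'ik and Grassi \cite{HG} studied when a field-independent bivector can be traded for auxiliary fields. To our knowledge, no fixed point formula for a general system of bivector type has been available.

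One difficulty is that the limit $t\to\infty$ relies on the sign of the bivector. The master equation ties this sign to the Hessian of the action, so it can change from one zero of $Q$ to another. Our key observation is that the deformation need not be large. A small imaginary value of the antifields suppresses the integrand away from the zeroes of $Q$ when $\hbar$ is small and nearly imaginary. Only the term linear in antifields matters for this estimate. The Phragm\'en-Lindel\"of principle then turns the estimate into an exact identity in $\hbar$.

Our main result, theorem \ref{thm_gauss}, proves the Gaussian conjecture for systems of bivector type with a non-degenerate zero locus. Some condition on the zeroes is necessary, because any action is of bivector type for $Q=0$. The Gaussian integral carries a polynomial insertion, and we find the sharp bound on the number of loops it produces. For $n$ supermultiplets with isolated zeroes, and a bivector built from the antifields of the fermions alone, the partition function is one-loop exact. Without the last restriction a two-loop term appears already for two supermultiplets.

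The method also reaches the other classes of \cite{LL}. For any BV action convergent in antifields, the partition function depends only on a neighborhood of the zeroes of $Q$, however degenerate they are (theorem \ref{thm_loc}). This fails for formal series. For polynomial BV actions we obtain an exact formula in terms of Borel sums (theorem \ref{thm_borel}). All our results concern finite-dimensional integrals, and we do not compute the contribution of a degenerate zero.

The paper is organized as follows. In section 2 we fix our assumptions and describe the BV action by a closed differential form. In section 3 we prove localization for convergent BV actions. Section 4 contains the Gaussian formula and the bound on the loop order. We give examples in section 5 and treat the higher order actions in section 6.

\section{BV formalism and differential forms}

In this section we describe the class of systems under study and rewrite their BV integrals as integrals of closed forms.

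\subsection{Definitions and assumptions}

Let $M$ be an oriented manifold without boundary of dimension $n\ge1$, and let $E\to M$ be a real vector bundle of rank $m$. The space of fields is the supermanifold $X=E[1]$ with even coordinates $x^i$, odd coordinates $\psi^a$ and measure
\be
\mu_X=\rho(x,\psi)\,d^nx\,D^m\psi,\qquad \int D^m\psi\;\psi^1\cdots\psi^m=1 .
\ee
The density $\rho$ is real, even and invertible. We take $m$ even, since otherwise the integral of any even function vanishes.

On $T^\ast[1]X$ we have odd antifields $x^\ast_i$ and even antifields $p_a=\psi^\ast_a$. The body of $T^\ast[1]X$ is the total space of $E^\ast$, with coordinates $(x,p)$. In the conventions of \cite{LL} the BV Laplacian is
\be
\Delta_\mu F=\rho^{-1}\Delta(\rho F),\qquad
\Delta=\frac{\p}{\p x^i}\frac{\p}{\p x^\ast_i}-\frac{\p}{\p\psi^a}\frac{\p}{\p p_a}.
\ee
Throughout the paper $\la=1/\hbar$.

\begin{Definition}
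A {\it BV action} is a real, even, $\hbar$-independent function
\be
\cS=S(\phi)+Q^A(\phi)\,\phi^\ast_A+\Pi^{(2)}+\Pi^{(3)}+\ldots,\qquad \phi^A=(x^i,\psi^a),
\ee
defined near the zero section of $T^\ast[1]X$, such that $\{\cS,\cS\}=\Delta_\mu\cS=0$. Equivalently, $\Delta_\mu e^{-\la\cS}=0$ for all $\la$. It is
\begin{itemize}
\item of {\it bivector type} if it has degree at most two in antifields;
\item of {\it polynomial type} if it is a polynomial in antifields;
\item of {\it convergent type} if its coefficients in the odd variables extend to smooth functions, holomorphic in $p$, on a neighborhood $\cU$ of the zero section in $E^\ast\otimes\mathbb{C}$.
\end{itemize}
\end{Definition}

Each class contains the previous one. We take the fibers of $\cU$ to be balls, and $\cU=E^\ast\otimes\mathbb{C}$ for polynomial actions. No analyticity in $x$ is assumed. The bivector type is the setting of theorem 5.2 and conjecture 5.3 in \cite{LL}, with the supersymmetry parameters set to fixed numbers.

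The restriction of $\cS$ to the body is a function
\be\label{eq_f}
f(x,p)=h(x)+\<q(x),p\>+\frac12\Pi_x(p,p)+\cO(p^3).
\ee
Here $h$ is the body of $S$, and the section $q$ of $E$ is the body of $Q(\psi)$. The {\it zero locus} of $Q$ is $Y=\{x\in M\,|\,q(x)=0\}$.

We define the partition function by integrating over the odd variables first,
\be\label{eq_Z}
Z(\la)=\int_X\mu_X\,e^{-\la S}=\sum_{j=0}^{m/2}\la^j\int_M e^{-\la h}\,\omega_j ,
\ee
where the $n$-forms $\omega_j$ do not depend on $\la$. We always assume that
\begin{itemize}
\item $h$ is proper and bounded below, and $Y$ is compact;
\item $\int_M e^{-\la_0h}|\omega_j|<\infty$ for some $\la_0>0$ and all $j$.
\end{itemize}
Both conditions are automatic for compact $M$. Our formulas for $Z$ hold on the half-plane $\mathbb{H}=\{\Re\la\ge\la_0\}$.

\subsection{BV action as a closed form}

We use the identification of the BV Laplacian with the de Rham differential, due to Witten \cite{Witten} and Schwarz \cite{Schwarz}. In the Darboux coordinates $z^I=(x^i,p_a)$ and $\xi_I=(x^\ast_i,-\psi^a)$ we have $\Delta=\p_{z^I}\p_{\xi_I}$. Let $\iota_I$ be the contraction with $\p/\p z^I$, and put
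\be
\cF\big(a(z)\,\xi_{I_1}\cdots\xi_{I_k}\big)=\pm\, a(z)\,\iota_{I_1}\cdots\iota_{I_k}\,(d^nx\wedge d^mp).
\ee
The sign is the same for all monomials and is fixed by $\cF(\psi^1\cdots\psi^m)=d^nx$. Under changes of coordinates on $M$ and of frames in $E$, the $\xi_I$ transform as $\p/\p z^I$, and $d^nx\wedge d^mp$ transforms as $d^nx\,D^m\psi$. Hence $\cF(\rho F)$ is globally defined for any function $F$.

We say that a form has {\it weight} $d$ if it is multiplied by $s^d$ under $p\mapsto sp$. Thus $p$ and $dp$ both have weight one.

\begin{Proposition}\label{prop_form}
For a BV action of convergent type, the $n$-form component $\alpha$ of $\cF(\rho e^{-\la\cS})$ is a closed form on $\cU$. Moreover,
\be
\alpha=e^{-\la f}\sum_{j=0}^{m/2}\la^j\alpha_j,\qquad \alpha_j|_M=\omega_j,
\ee
where the $\alpha_j$ do not depend on $\la$. For the bivector type all terms of $\alpha_j$ have weight at most $2j$. If in addition $\Pi^{(2)}$ does not contain $x^\ast$, a term with $k$ differentials $dp$ has weight at most $2j-k$.
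\end{Proposition}

\begin{proof}
The anticommutator of $dz^I\wedge$ with $\iota_J$ is $\delta^I_J$, and $dz^I\wedge$ annihilates the top form. Therefore $\cF(\p_{\xi_I}F)=dz^I\wedge\cF(F)$ and
\be\label{eq_d}
\cF(\Delta F)=d\,\cF(F).
\ee
The equation $\Delta(\rho e^{-\la\cS})=0$ extends from real $p$ to $\cU$ by holomorphy, so $d\alpha=0$.

The form $\alpha_j$ is the image of the part of $\rho\,(f-\cS)^j/j!$ of degree $m$ in the odd variables. Each factor $f-\cS$ contains at least two odd variables, so $j\le m/2$. A monomial of degree $m$ with $k$ factors $x^\ast$ has $m-k$ factors $\psi$, and its image contains exactly $k$ differentials $dp$. For $k=0$ and $p=0$ we get $\omega_j$. In general, the weight of the image equals the degree of the monomial in antifields.

For the bivector type each of the $j$ factors has degree at most two in antifields. If $\Pi^{(2)}$ does not contain $x^\ast$, each $x^\ast$ comes from a separate factor of degree one. This gives the two bounds.
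\end{proof}

The partition function is thus the integral of $\alpha$ over the zero section $M\subset\cU$. By the Stokes theorem, any compactly supported deformation of this contour inside $\cU$ leaves the integral unchanged.

\begin{Remark}\label{rem_m2}
For $m=2$ the relation (\ref{eq_d}) gives a way to construct BV actions. Take $\rho=\rho(x)$, a function $f$ and a closed, pointwise decomposable $n$-form $\omega$ on $E^\ast$, such that $df\wedge\omega=0$. Define $\pi$ by $\cF(\rho\pi)=\omega$. Decomposability gives $\pi^2=0$, so the form
\be
\cF\big(\rho e^{-\la(f+\pi)}\big)=e^{-\la f}\big(\cF(\rho)-\la\omega\big)
\ee
is closed. Hence $\cS=f+\pi$ is a BV action with $\alpha=-\la e^{-\la f}\omega$. It is of bivector type if $f$ and $\omega$ are sums of terms of weight at most two.
\end{Remark}

\section{Localization for convergent BV actions}

In this section we show that the partition function is determined near the zeroes of $Q$. We first prove this up to an error which is small for nearly imaginary $\la$, and then show that such an error must vanish.

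\subsection{Uniqueness lemma}

For $0<\vartheta<\pi/2$ let $\Lambda_\vartheta$ be the ray $\la_0+e^{-i\vartheta}[0,\infty)$.

\begin{Definition}
A function $R$ is {\it tempered} if it is continuous on $\mathbb{H}$, holomorphic in the interior, and obeys $|R(\la)|\le C|\la|^Ne^{C\Re\la}$ for some $C,N$.

A function $R$ is {\it negligible} if for every $U>0$ there is $\vartheta_U<\pi/2$ such that $R=\cO(e^{-U\Re\la})$ as $\la\to\infty$ along each ray $\Lambda_\vartheta$ with $\vartheta\ge\vartheta_U$. We write $R_1\simeq R_2$ if $R_1-R_2$ is negligible.
\end{Definition}

The partition function (\ref{eq_Z}) is tempered, and finite sums of negligible functions are negligible. On the ray $\Lambda_\vartheta$ we have
\be\label{eq_modulus}
|e^{-\la f}|=\exp\big(-\Re\la\,\Re f-\tan\vartheta\,(\Re\la-\la_0)\,\Im f\big).
\ee
Therefore a compact piece of a contour on which $\Im f>0$ gives a negligible contribution to the integral of $\alpha$.

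\begin{Lemma}\label{lem_PL}
A function which is both tempered and negligible is zero.
\end{Lemma}

\begin{proof}
We use two forms of the Phragm\'en-Lindel\"of principle \cite[\S5.6]{Titch}. A holomorphic function of growth $\cO(e^{c|\la|})$ in a sector of angle less than $\pi$ is bounded if it is bounded on the two edges. A bounded holomorphic function in a half-plane is bounded by its supremum on the boundary.

For $U>0$ consider
\be
R_U(\la)=\la^{-N}e^{U(\la-\la_0)}R(\la).
\ee
On the line $\Re\la=\la_0$ we have $|R_U|\le C_0=Ce^{C\la_0}$, a constant independent of $U$. Since $R$ is negligible, $R_U$ is also bounded on some ray $\Lambda_\vartheta$. This ray cuts $\mathbb{H}$ into two sectors of angles $\pi/2\pm\vartheta<\pi$. Hence $R_U$ is bounded on $\mathbb{H}$, and then $|R_U|\le C_0$ on $\mathbb{H}$. In other words,
\be
|R(\la)|\le C_0|\la|^Ne^{-U(\Re\la-\la_0)}
\ee
for every $U$. Letting $U\to\infty$ we get $R=0$.
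\end{proof}

\subsection{Imaginary antifields}

Let $\sigma$ be a real section of $E^\ast$ such that
\be\label{eq_sigma}
\<q,\sigma\>>0\quad\hbox{on } M\setminus Y .
\ee
The dual of $q$ in any metric on $E$ is an example. The condition is convex, so any choice of $\sigma$ near $Y$ extends to $M$ by a partition of unity. We consider the contours
\be
\gamma_t(x)=(x,\,it\sigma(x)),
\ee
which correspond to the Lagrangian submanifolds generated by $V=it\sigma_a\psi^a$. Since $f$ is real for real $p$, the expansion (\ref{eq_f}) gives
\be\label{eq_imf}
\Re f(\gamma_t(x))=h(x)+\cO(t^2|\sigma|^2),\qquad
\Im f(\gamma_t(x))=t\<q,\sigma\>+\cO(t^3|\sigma|^3)
\ee
for small $t|\sigma|$, uniformly on compact subsets of $M$.

\begin{Proposition}\label{prop_local}
Let the BV action be of convergent type, and let $O\subset M$ be a compact domain with smooth boundary which contains $Y$ in its interior. Suppose that $\gamma_1(O)\subset\cU$ and that $\Im f>0$ on $\gamma_t(\p O)$ for $0<t\le1$. Then
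\be\label{eq_local}
Z\simeq\int_O\gamma_1^\ast\alpha .
\ee
\end{Proposition}

\begin{proof}
Fix $U>0$. Choose a smooth compactly supported function $c:M\to[0,1]$ equal to one on $O\cup\{h\le U+2\}$. For $0<\tau\le1$ consider the contour $\Gamma(x)=(x,i\tau c(x)\sigma(x))$. By (\ref{eq_sigma}) and (\ref{eq_imf}) we can fix $\tau$ so small that $\Gamma$ lies in $\cU$ and
\be
\Re f\circ\Gamma\ge h-1,\qquad \Im f\circ\Gamma\ge\frac12\tau c\,\<q,\sigma\>\qquad\hbox{on } M\setminus O .
\ee
The Stokes theorem gives $Z=\int_M\Gamma^\ast\alpha$. We split $M$ into three regions.
\begin{itemize}
\item On $O$ we have $\Gamma=\gamma_\tau$. The integrals of $\gamma_\tau^\ast\alpha$ and $\gamma_1^\ast\alpha$ over $O$ differ by an integral over the compact cylinder $[\tau,1]\times\p O$. There $\Im f>0$, so the difference is negligible.
\item On the closure of $\{h\le U+2\}\setminus O$, which is compact, we have $\Im f>0$. This contribution is negligible.
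\item On the rest of $M$ we have $\Im f\ge0$ and $\Re f\ge U+1$. Outside a compact set the integrand is that of (\ref{eq_Z}). By (\ref{eq_modulus}) and the integrability assumption, the contribution is $\cO(|\la|^{m/2}e^{-(U+1)\Re\la})$. This is $\cO(e^{-U\Re\la})$ on every ray $\Lambda_\vartheta$.
\end{itemize}
So the two sides of (\ref{eq_local}) differ by $\cO(e^{-U\Re\la})$ on all sufficiently steep rays. Neither side depends on $U$, hence the difference is negligible.
\end{proof}

We say that two systems {\it agree near the zeroes of $Q$} if their measures and BV actions are identified by an isomorphism of the bundles $E$ which covers an orientation-preserving diffeomorphism between neighborhoods of the zero loci.

\begin{Theorem}\label{thm_loc}
Two systems of convergent type which agree near the zeroes of $Q$ have equal partition functions. If $Q$ has no zeroes, a system of convergent type has $Z=0$.
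\end{Theorem}

\begin{proof}
We choose the same $\la_0$ for both systems, the same domain $O$ inside the common neighborhood, and the same $\sigma$ on $O$. By (\ref{eq_imf}), the hypotheses of proposition \ref{prop_local} hold once $\sigma$ is multiplied by a small positive constant. The right hand sides of (\ref{eq_local}) for the two systems coincide. Thus the difference of the partition functions is negligible. It is also tempered, so it vanishes by lemma \ref{lem_PL}. If $Y$ is empty, we take $O$ empty and get $Z\simeq0$, hence $Z=0$.
\end{proof}

\subsection{A formal series without localization}

The convergence assumption in theorem \ref{thm_loc} cannot be dropped.

\begin{Example}
Let $M=\mathbb{R}/2\pi\mathbb{Z}$, let $E$ be trivial of rank two, and let $\rho=1$. Take a non-zero smooth function $\varphi\ge0$ supported in $(-\frac12,\frac12)$. In the region $|p_1|<\frac14$ we put
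\be
f=\cos x+p_1,\qquad
\omega=\begin{cases}\varphi(f)\,df, & 0\le x\le\pi,\\ 0, & \pi\le x\le2\pi.\end{cases}
\ee
The form $\omega$ is smooth, because $|f|>\frac12$ near $x=0$ and $x=\pi$. It is closed and $df\wedge\omega=0$, so remark \ref{rem_m2} gives a smooth BV action. Its Taylor series in antifields solves the master equation to all orders. The section $q=(1,0)$ has no zeroes, and yet
\be
Z=-\la\int_M e^{-\la f}\omega=\la\int_{\mathbb{R}}\varphi(u)\,e^{-\la u}\,du>0\qquad\hbox{for }\la>0 .
\ee
Hence a system in the formal series class of \cite{LL} need not localize. By theorem \ref{thm_loc}, no BV action with these $S$, $Q$ and $\mu_X$ is convergent.
\end{Example}

\section{Gaussian formula for theories of bivector type}

In this section we evaluate the local integral (\ref{eq_local}). The first two subsections apply to any BV action of convergent type.

\subsection{Non-degenerate zeroes}

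We expand the classical action in the fermions,
\be
S=h(x)+\frac12\Omega_{ab}(x)\psi^a\psi^b+\ldots
\ee
At a point $y\in Y$ we have the fermion mass matrix $\Omega:E_y\to E_y^\ast$ and the linearized supersymmetry $A=dq:T_yM\to E_y$.

\begin{Definition}
The zero locus $Y$ is {\it non-degenerate} if it is a submanifold, and at each $y\in Y$ we have $dh(y)=0$ and $\ker(\Omega A)=T_yY$.
\end{Definition}

The components of $Y$ may have different dimensions. The condition involves only $S$ and $Q$. In particular, it holds at a non-degenerate critical point of $S$ where $q$ has a simple zero, that is, where $A$ is injective.

Let $\nu$ be a complement to $TY$ in $TM|_Y$, and let $H$ be the Hessian of $h$ along $Y$. The master equation relates $H$ to the bivector $\Pi:E^\ast\to E$ from (\ref{eq_f}).

\begin{Lemma}\label{lem_square}
If $Y$ is non-degenerate, then $H$ is non-degenerate on $\nu$, and there is a bundle map $K:\nu\to E^\ast|_Y$ such that
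\be\label{eq_K}
A^TK=H,\qquad \Pi K=A .
\ee
\end{Lemma}

\begin{proof}
Write $\cS=f+\frac12\pi^{IJ}(z)\xi_I\xi_J+\ldots$ The part of $\{\cS,\cS\}=0$ linear in $\xi$ reads $\p_If\,\pi^{IJ}=0$. At a point $(y,0)$ we have $df=0$, so differentiating gives $\p_L\p_If\,\pi^{IJ}=0$. We take the index $J$ along $p$. The $pp$-block of $\pi$ is $\Omega$, and we denote the $xp$-block by $B$. Then
\be\label{eq_blocks}
HB+A^T\Omega=0,\qquad AB+\Pi\Omega=0 .
\ee
Both $H$ and $A$ vanish on $TY$, so we can replace $B$ by its component $E\to\nu$.

By assumption $A^T\Omega=-(\Omega A)^T$ maps $E$ onto $\nu^\ast$. The first equation in (\ref{eq_blocks}) shows that $H:\nu\to\nu^\ast$ is invertible and that $B$ is onto. Let $L:\nu\to E|_Y$ be a smooth right inverse of $B$. Composing (\ref{eq_blocks}) with $L$, we obtain (\ref{eq_K}) for $K=-\Omega L$.
\end{proof}

We identify a tubular neighborhood of $Y$ with a neighborhood of the zero section in $\nu$. This orients the total space of $\nu$. Over this neighborhood we identify $E$ with the pullback of $E|_Y$, and we write points of $\cU$ as $(y,v;p)$ with $v\in\nu_y$. By (\ref{eq_K}), for $\zeta\in\nu_y\otimes\mathbb{C}$ the quadratic part of $f$ is a complete square,
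\be\label{eq_square}
f(y,v;K\zeta)=h(y)+\frac12H(v+\zeta,v+\zeta)+\cO(|v|^3+|\zeta|^3).
\ee

Let us choose an $H$-orthogonal splitting $\nu=\nu_+\oplus\nu_-$, with $H$ positive on $\nu_+$ and negative on $\nu_-$. For $w=w_++w_-$ we put $Jw=w_+-w_-$ and $|w|^2=H(w,Jw)$. Then $|w|$ is a Euclidean norm, and
\be\label{eq_J}
w+iJw=(1+i)(w_+-iw_-),\qquad \frac12H(w+iJw,\,w+iJw)=i|w|^2 .
\ee

\subsection{From fields to antifields}

The square (\ref{eq_square}) depends only on $v+\zeta$. This lets us move the contour from the field directions $v$ into the antifield directions $\zeta$. For use in section 6 we allow a fiberwise holomorphic change of variables $\Psi(\zeta)=\zeta+\cO(\zeta^2)$ near the zero section of $\nu\otimes\mathbb{C}$.

\begin{Proposition}\label{prop_rotate}
Let the BV action be of convergent type, with non-degenerate $Y$. For all sufficiently small $\delta>0$,
\be\label{eq_disc}
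Z\simeq\int_{D}\alpha,\qquad D=\big\{\big(y,0;K\Psi(w+iJw)\big)\;\big|\;(y,w)\in\nu,\ |w|\le\delta\big\}.
\ee
\end{Proposition}

\begin{proof}
Near $Y$ we take $\sigma(y,w)=KJw$. Then
\be
\<q,\sigma\>=\<Aw,KJw\>+\cO(|w|^3)=|w|^2+\cO(|w|^3),
\ee
so (\ref{eq_sigma}) holds near $Y$. By (\ref{eq_imf}), $\Im f\circ\gamma_t=t\,(|w|^2+\cO(|w|^3))$ for $0\le t\le1$. Hence, for small $\delta$, proposition \ref{prop_local} applies to the tube $O=\{|w|\le2\delta\}$.

For a smooth function $b:O\to[0,1]$ consider the contour
\be
\Gamma_b(y,w)=(y,\,bw;\,K\zeta),\qquad \zeta=b\,iJw+(1-b)\,\Psi(w+iJw).
\ee
It lies in $\cU$ for small $\delta$, and $\Gamma_1=\gamma_1$. On this contour $v+\zeta=w+iJw+\cO(|w|^2)$. So (\ref{eq_square}) and (\ref{eq_J}) give
\be\label{eq_on_contour}
f\circ\Gamma_b=h(y)+i|w|^2+\cO(|w|^3),
\ee
with a constant independent of $b$.

We choose $b=0$ for $|w|\le\delta$ and $b=1$ near $\p O$. The contours $\Gamma_{1-s+sb}$, $0\le s\le1$, connect $\gamma_1$ to $\Gamma_b$ and do not move the boundary. Hence $Z\simeq\int_O\Gamma_b^\ast\alpha$. By (\ref{eq_on_contour}) we have $\Im f>0$ for $\delta\le|w|\le2\delta$, so this region is negligible. The remaining part of $\Gamma_b$ is $D$.
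\end{proof}

\subsection{The Gaussian formula}

For the bivector type the function $f$ is exactly quadratic in $\zeta$ at $v=0$. We introduce the contour
\be
\cT:\nu\to E^\ast\otimes\mathbb{C},\qquad \cT(y,w)=\big(y,0;K(w_+-iw_-)\big),\qquad f\circ\cT=h(y)+\frac12|w|^2 .
\ee
Let $Y_r$ be the connected components of $Y$, let $k_r$ be their codimensions, and let $h_r$ be the constant value of $h$ on $Y_r$.

\begin{Theorem}\label{thm_gauss}
For a system of bivector type with a non-degenerate zero locus, the partition function is the Gaussian integral
\be\label{eq_gauss}
Z=\sum_r e^{-h_r/\hbar}\int_{\nu|_{Y_r}}e^{-|w|^2/2\hbar}\;\sum_{j=0}^{m/2}\hbar^{-j}\,\cT^\ast\alpha_j ,
\ee
where the forms $\cT^\ast\alpha_j$ are polynomial in $w$. It evaluates to
\be\label{eq_poly}
Z=\sum_r e^{-h_r/\hbar}\,\hbar^{(k_r-m)/2}\,P_r(\hbar),
\ee
where $P_r$ is a polynomial of degree at most $\lfloor (m-k_r)/2\rfloor$. If $\Pi^{(2)}$ does not contain $x^\ast$, then $\deg P_r\le m/2-k_r$.
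\end{Theorem}

\begin{proof}
We first evaluate the right hand side of (\ref{eq_gauss}), which is $\int\cT^\ast\alpha$. Consider a component of codimension $k$. Along $\cT$ the point $x$ moves in a manifold of dimension $n-k$, so only terms of $\alpha_j$ with at least $k$ differentials $dp$ survive. The pullback of the part of weight $d$ is homogeneous of degree $d-k$ in $w$. It integrates to zero unless $d-k$ is even. Rescaling $w$ by $\sqrt\hbar$ shows that its contribution is a constant multiple of $e^{-h_r/\hbar}$ times
\be
\hbar^{d/2-j}=\hbar^{(k-m)/2}\,\hbar^{\,l},\qquad l=\frac{d-k}{2}+\frac m2-j\in\mathbb{Z}_{\ge0}.
\ee
The bounds $d\le2j$ and $d\le2j-k$ of proposition \ref{prop_form} give $l\le(m-k)/2$ and $l\le m/2-k$, respectively. So the right hand side of (\ref{eq_gauss}) has the form (\ref{eq_poly}). In particular, it is tempered.

By lemma \ref{lem_PL}, it remains to show that $Z\simeq\int\cT^\ast\alpha$. Let $\cT_\kappa$ be the contour $\cT$ with $p$ multiplied by a complex number $\kappa$. On it $f=h(y)+\frac12\kappa^2|w|^2$. The integral $\int\cT_\kappa^\ast\alpha$ converges and is holomorphic in $\kappa$ in the sector $|\arg\la+2\arg\kappa|<\pi/2$. A positive rescaling of $\kappa$ only reparametrizes the contour, so the integral is constant in this sector. For $-\pi/2<\arg\la<0$ the sector contains both $\kappa=1$ and $\kappa=1+i$. Hence for such $\la$
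\be
\int\cT^\ast\alpha=\int\cT_{1+i}^\ast\alpha .
\ee
By (\ref{eq_J}), the part $|w|\le\delta$ of $\cT_{1+i}$ is the contour $D$ of (\ref{eq_disc}) with $\Psi=\mathrm{id}$. On the rest $f=h(y)+i|w|^2$ and the insertion is polynomial. For $\Im\la\le-1$ the rest therefore contributes at most
\be
C|\la|^{m/2}\exp\big(C\Re\la-\delta^2|\Im\la|\big),
\ee
which is negligible. Proposition \ref{prop_rotate} now gives $Z\simeq\int\cT^\ast\alpha$.
\end{proof}

\subsection{Loop expansion}\label{sec_loops}

Let $y$ be an isolated non-degenerate zero of a system of convergent type. Expanding the original integral (\ref{eq_Z}) at $y$ by Wick's rule, we obtain the {\it loop series}
\be\label{eq_loop}
Z_y=e^{-h(y)/\hbar}\,\hbar^{(n-m)/2}\sum_{l\ge0}c_l(y)\,\hbar^l,\qquad
c_0(y)=(2\pi)^{n/2}\,\rho(y,0)\,\frac{\mathrm{Pf}(-\Omega)}{\sqrt{\det H}} .
\ee
Here $\sqrt{\det H}=i^{\dim\nu_-}|\det H|^{1/2}$, and $c_l$ is the coefficient at $l+1$ loops.

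\begin{Lemma}\label{lem_loops}
The loop series $Z_y$ equals the Wick expansion at $\zeta=0$ of the integral of $\alpha$ over the plane $\{(y,0;K\zeta)\}$.
\end{Lemma}

\begin{proof}
Consider the maps $\beta_s(w)=(y,sw;(1-s)Kw)$ for $0\le s\le1$. They connect the plane at $s=0$ to the zero section at $s=1$. By (\ref{eq_square}),
\be
f\circ\beta_s=h(y)+\frac12H(w,w)+\cO(|w|^3),
\ee
so all the forms $\beta_s^\ast\alpha$ are expanded around the same Gaussian. Since $\alpha$ is closed, Cartan's formula shows that $\p_s\beta_s^\ast\alpha$ is the differential of $e^{-\la f\circ\beta_s}$ times a smooth form polynomial in $\la$. The Wick expansion of such a total derivative vanishes. Hence the expansion does not depend on $s$.
\end{proof}

\begin{Corollary}\label{cor_loops}
For a system of bivector type, the loop series at an isolated non-degenerate zero stops after at most $1+\lfloor(m-n)/2\rfloor$ loops. If all zeroes are isolated and non-degenerate, then $Z=\sum_{y\in Y}Z_y$ exactly. In that case the one-loop formula
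\be\label{eq_oneloop}
Z=(2\pi)^{n/2}\,\hbar^{(n-m)/2}\sum_{y\in Y}\rho(y,0)\,\frac{\mathrm{Pf}(-\Omega)}{\sqrt{\det H}}\;e^{-h(y)/\hbar}
\ee
holds if $m\le n+1$. It also holds if $m=2n$ and $\Pi^{(2)}$ does not contain $x^\ast$.
\end{Corollary}

\begin{proof}
On the plane $\{(y,0;K\zeta)\}$ the form $\alpha$ is a Gaussian times a polynomial. Its Wick expansion is therefore equal to its integral over $\cT$. By lemma \ref{lem_loops}, $Z_y$ is the term of (\ref{eq_gauss}) belonging to $y$. The degree bounds in the proof of theorem \ref{thm_gauss} concern each term separately, and we apply them with $k=n$. In the last two cases they give degree zero.
\end{proof}

\begin{Remark}
The last case covers $n$ supermultiplets $(x,\psi,\bar\psi)$ with arbitrary multi-fermion couplings. It confirms the suggestion of \cite{LL} that a bivector containing only the antifields of fermions leads to a purely Gaussian answer. Note also that critical points of $h$ outside $Y$ do not contribute, even non-perturbatively.
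\end{Remark}

\section{Examples}

In this section we test the formula on the models of \cite{LL}, show that the loop bound is sharp, and describe a system whose bivector changes sign.

\subsection{Superpotential and quadratic deformation}

\begin{Example}
Let $S=W^2+W'\psi\bar\psi$ for a non-constant polynomial $W$ with simple real zeroes. Here $q=(-2W,0)$, and at a zero $H=2W'^2$ and $\mathrm{Pf}(-\Omega)=-W'$. Formula (\ref{eq_oneloop}) gives
\be
Z=-\sqrt{\frac{\pi}{\hbar}}\sum_{W(y)=0}\mathrm{sign}\,W'(y).
\ee
This agrees with the direct evaluation of $-\la\int e^{-\la W^2}dW$.
\end{Example}

\begin{Example}
The quadratic deformation of \cite{LL} has the action $S_g=x^2+gx^4+(1+2gx^2)\psi\bar\psi$ with $g>0$, and $\rho=1$. With $\<x^2\>=\hbar/2$ and $\<x^4\>=3\hbar^2/4$, the loop series at the origin has
\be
\frac{c_1}{c_0}=g-\frac34g=\frac g4\ne0 .
\ee
In \cite{LL} one BV action was constructed for this model and found to be an infinite series. Corollary \ref{cor_loops} shows that $S_g$ has no BV action of bivector type at all, for any $Q$ with a simple zero at the origin.
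\end{Example}

\subsection{Sharpness of the loop bound}

We use a multi-field version of the shift from section 6.1 of \cite{LL}. Let $X=\mathbb{R}^{n|m}$ with $m\ge n$, and denote the odd coordinates by $\psi^1,\ldots,\psi^n$ and $\chi^1,\ldots,\chi^{m-n}$. Let $p_i$ be the antifield of $\psi^i$.

\begin{Lemma}\label{lem_shift}
For any real even polynomial $S$ and any density $\rho=\rho(\chi)$, the function
\be\label{eq_shift}
\cS=S(x+p,\ \psi+x^\ast,\ \chi)
\ee
is a BV action. It is of bivector type if $S$ has degree at most two in $(x,\psi)$.
\end{Lemma}

\begin{proof}
The function $\rho e^{-\la\cS}$ depends only on $x+p$, $\psi+x^\ast$ and $\chi$. On such functions $\p_{x^i}=\p_{p_i}$ and $\p_{x^\ast_i}=\p_{\psi^i}$, while the derivatives in $\chi^\ast$ vanish. Hence $\Delta(\rho e^{-\la\cS})=0$.
\end{proof}

\begin{Example}
Take two supermultiplets, $n=2$ and $m=4$, with $\rho=1$. Let $\eta_1=\chi^1\psi^1$ and $\eta_2=\chi^2\psi^2$, with the odd coordinates ordered so that $\eta_1\eta_2$ integrates to one. The action
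\be
S=\frac12|x|^2+\eta_1+\eta_2+g\,\eta_1\eta_2
\ee
has degree two in $(x,\psi)$. Lemma \ref{lem_shift} gives a system of bivector type with
\be
\begin{split}
Q&=x^i\frac{\p}{\p\psi^i}+(1+g\eta_2)\chi^1\frac{\p}{\p x^1}+(1+g\eta_1)\chi^2\frac{\p}{\p x^2},\\
\Pi^{(2)}&=\frac12|p|^2+g\,\chi^1x^\ast_1\,\chi^2x^\ast_2 .
\end{split}
\ee
The only zero is the origin, and it is non-degenerate. The fermion integral equals $\la^2-g\la$, so
\be
Z=\frac{2\pi}{\hbar}\,(1-g\hbar).
\ee
The two-loop term is non-zero. Hence the conjecture of \cite{LL} would be false if ``Gaussian'' were understood as ``one-loop exact'', and the polynomial insertion in (\ref{eq_gauss}) is necessary.
\end{Example}

\begin{Proposition}
The loop bound of corollary \ref{cor_loops} is attained for every $n\ge1$ and every even $m\ge n$.
\end{Proposition}

\begin{proof}
We group the list $\psi^1,\ldots,\psi^n,\chi^1,\ldots,\chi^{m-n}$ into consecutive pairs, with products $\eta_1,\ldots,\eta_{m/2}$. The last $\ell=\lfloor(m-n)/2\rfloor$ products contain only the variables $\chi$. Put
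\be
S=\frac12|x|^2+\sum_{j=1}^{m/2}\eta_j,\qquad \rho=\prod_{j>m/2-\ell}(1+\eta_j).
\ee
By lemma \ref{lem_shift} this is a system of bivector type. It has $q=(x,0)$ and invertible $\Omega$, so its only zero is non-degenerate. Direct integration gives $Z=(2\pi\hbar)^{n/2}(-\hbar)^{-m/2}(1-\hbar)^\ell$.
\end{proof}

\subsection{A bivector which changes sign}

By (\ref{eq_K}) we have $\Pi(K\zeta,K\zeta)=H(\zeta,\zeta)$. So the bivector has negative directions at every non-degenerate zero which is not a local minimum of $h$. Such zeroes do occur.

\begin{Example}
Let $M=S^2$, with height $z\in[-1,1]$, azimuth $\theta$ and orientation $dz\wedge d\theta$. Let $E^\ast=TS^2$, and let $p_1,p_2$ be the components along the unit vectors of increasing $z$ and $\theta$. Choose a smooth function $b(z)$ equal to one near the poles and to zero for $|z|\le\frac12$. On the southern cap $z<-\frac14$ (upper signs) and on the northern cap $z>\frac14$ (lower signs) we define real functions $u_1,u_2,f$ and a form $\omega$ by
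\be
\begin{gathered}
u_1+iu_2=e^{i\theta}\big(\sqrt{2(1\pm z)}\pm p_1+ib\,p_2\big),\\
f=\pm\Big(\frac{u_1^2+u_2^2}{2}-1\Big),\qquad \omega=\pm\,du_1\wedge du_2 .
\end{gathered}
\ee
These are smooth at the poles, where $u_1+iu_2$ is the sum of a base coordinate and a fiber coordinate. Where $b=0$ they take the form
\be
f=z+a(z)\,p_1+\frac12e(z)\,p_1^2,\qquad \omega=df\wedge d\theta,
\ee
with $a=\sqrt{2(1\pm z)}$ and $e=\pm1$. We extend $f$ and $\omega$ over the equator by any smooth interpolation of $a>0$ and $e$.

Remark \ref{rem_m2} gives a system of bivector type with $h=z$ and $\omega|_M=dz\wedge d\theta$. The zeroes of $Q$ are the two poles, and both are non-degenerate. On the northern cap $f\le1$ for all real $p$, so no real deformation $p=t\sigma$ suppresses $e^{-f/\hbar}$ there. Nevertheless, (\ref{eq_oneloop}) applies and gives
\be
Z=2\pi\big(e^{-1/\hbar}-e^{1/\hbar}\big).
\ee
This agrees with the direct value $-\la\int e^{-\la z}dz\wedge d\theta$, the Duistermaat-Heckman integral for the sphere.
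\end{Example}

\section{BV actions of higher order in antifields}

Beyond the bivector type the loop series need not stop. Indeed, by lemma \ref{lem_shift}, an arbitrary polynomial action on $\mathbb{R}^{n|m}$ with $m\ge n$ has a polynomial BV action. In this section we show that the loop series at the zeroes of $Q$ still determine the partition function exactly.

The relation between Borel sums and integrals over vanishing cycles is classical \cite{Pham}, see also \cite{SSV}. It does not apply to (\ref{eq_Z}) directly, because the action is only smooth in $x$ and may have critical points outside $Y$. Proposition \ref{prop_rotate} lets us apply it in the antifield directions.

\subsection{Periods of a polynomial}

We need two known facts about a non-constant polynomial $G:\mathbb{C}^n\to\mathbb{C}$.
\begin{itemize}
\item There is a finite set $\mathcal{B}\subset\mathbb{C}$, containing the critical values, such that $G$ is a locally trivial fibration over $\mathbb{C}\setminus\mathcal{B}$ \cite{Verdier}.
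\item For a polynomial $n$-form $\beta$ and a continuous family of compact $(n-1)$-cycles $\Sigma_u\subset G^{-1}(u)$, the period $\int_{\Sigma_u}\beta/dG$ is a multivalued holomorphic function on $\mathbb{C}\setminus\mathcal{B}$. It grows at most like a power when $u$ approaches a point of $\mathcal{B}\cup\{\infty\}$ within a sector \cite{Nilsson,Deligne}.
\end{itemize}

\subsection{Borel sums}

The Borel transform of the loop series (\ref{eq_loop}) is
\be
\widehat Z_y(u)=\sum_{l\ge0}\frac{c_l(y)}{\Gamma(n/2+l)}\;u^{n/2+l-1}.
\ee

\begin{Theorem}\label{thm_borel}
Suppose that the zeroes of $Q$ are isolated and non-degenerate.
\begin{enumerate}
\item For the convergent type, each $\widehat Z_y(u)$ converges for small $u\ne0$. Two such systems of the same dimension, with the same collection of loop series, have equal partition functions.
\item For the polynomial type and small $\epsilon>0$, each $\widehat Z_y$ continues analytically to the half-strip $\Re u\ge0$, $0<\Im u\le\epsilon$, and
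\be\label{eq_borel}
Z=\hbar^{-m/2}\sum_{y\in Y}e^{-h(y)/\hbar}\int_0^{\infty+i\epsilon}e^{-u/\hbar}\,\widehat Z_y(u)\,du .
\ee
The path goes from $0$ to $i\epsilon$ and then horizontally to infinity.
\end{enumerate}
\end{Theorem}

\begin{proof}
At a zero $y$ put $G(\zeta)=f(y,0;K\zeta)-h(y)$. By (\ref{eq_square}) and the holomorphic Morse lemma, there is a map $\Psi(\zeta)=\zeta+\cO(\zeta^2)$ with $G(\Psi(\zeta))=\frac12H(\zeta,\zeta)$. For small $u$ consider the ball
\be
D_u=\big\{\big(y,0;K\Psi(\sqrt{2u}\,(w_+-iw_-))\big)\;\big|\;|w|\le1\big\}.
\ee
Its boundary is a cycle in $G^{-1}(u)$. The odd Taylor terms of $\alpha_j$ in the Morse coordinates integrate to zero, so $\int_{D_u}\alpha_j$ is $u^{n/2}$ times a holomorphic function of $u$. Its derivative is the period
\be
I_j(u)=\frac{d}{du}\int_{D_u}\alpha_j=\int_{\p D_u}\frac{\alpha_j}{dG}.
\ee
For $\epsilon=\delta^2$, the ball $D_{i\epsilon}$ is the component at $y$ of the contour $D$ in proposition \ref{prop_rotate}. Integrating first over the spheres $|w|=\mathrm{const}$, we get
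\be
\int_{D_{i\epsilon}}\alpha=e^{-\la h(y)}\sum_j\la^j\int_0^{i\epsilon}e^{-\la u}I_j(u)\,du
\simeq e^{-\la h(y)}\la^{m/2}\int_0^{i\epsilon}e^{-\la u}I(u)\,du .
\ee
Here $I=\sum_j\p_u^{-(m/2-j)}I_j$, and $\p_u^{-1}$ denotes integration from zero. The second step is integration by parts. The boundary terms contain $e^{-i\epsilon\la}$ and are negligible.

Integrating the series for $I$ term by term from $0$ to $\infty$ gives the Wick expansion of $\alpha$ on the plane $\{(y,0;K\zeta)\}$. By lemma \ref{lem_loops} this is $Z_y$, hence $I=\widehat Z_y$. This proves convergence, and proposition \ref{prop_rotate} becomes
\be\label{eq_trunc}
Z\simeq\la^{m/2}\sum_{y\in Y}e^{-\la h(y)}\int_0^{i\epsilon}e^{-\la u}\,\widehat Z_y(u)\,du .
\ee
The right hand side depends only on the loop series. Thus the first statement follows from lemma \ref{lem_PL}.

For the polynomial type, both $G$ and the restrictions of the $\alpha_j$ are polynomial. We take $\epsilon$ so small that none of the sets $\mathcal{B}$ meets the strip $0<\Im u\le\epsilon$. Then the periods $I_j$ and their primitives continue to the half-strip, where
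\be\label{eq_growth}
|\widehat Z_y(u)|\le C\,(1+|u|)^N\,(\Im u)^{-N}.
\ee
For $\Im\la\le0$ the integral over the horizontal part of the path is $\cO(e^{-\epsilon|\Im\la|})$. By (\ref{eq_trunc}), the two sides of (\ref{eq_borel}) differ by a negligible function.

Finally, for $\la\in\mathbb{H}$ we can lower the horizontal part of the path to the height $\min(\epsilon,|\la|^{-1})$. On the new path $|e^{-\la u}|\le e^{1-\la_0\Re u}$, so by (\ref{eq_growth}) the integral is $\cO(|\la|^N)$. Hence the right hand side of (\ref{eq_borel}) is tempered, and lemma \ref{lem_PL} gives the equality.
\end{proof}

\begin{Remark}
For the bivector type each $\widehat Z_y$ is a finite sum, and (\ref{eq_borel}) reduces to corollary \ref{cor_loops}. The antifield dependence of the BV action therefore has a direct meaning for the partition function. With isolated non-degenerate zeroes, $Z$ is a sum of finite loop series for the bivector type and a sum of Borel sums for the polynomial type. For the convergent type it is still determined by the loop series, while for a formal series it need not be.
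\end{Remark}

\end{document}
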